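\documentclass[11pt, leqno]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\title{Ruled symplectic hyperplane sections and the second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kwon and Oba on rational ruled surfaces as symplectic hyperplane sections. Their computation of a fundamental group is replaced by one homotopy, which bounds the second Betti number of the ambient manifold.
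\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Kwon and Oba \cite{KO23}. Let $(M,\omega)$ be a closed symplectic manifold with $[\omega]$ integral. A \textit{symplectic hyperplane section} of degree $k$ is a closed symplectic submanifold $\Sigma\subset M$ of codimension $2$ which is Poincar\'e dual to $k[\omega]$ and whose complement carries a Stein structure. The notion imitates that of a smooth ample divisor, and Donaldson's theory \cite{Don} supplies examples for large $k$.

Few projective manifolds are ample divisors in other projective manifolds. For rational ruled surfaces the possible ambient threefolds were determined by B\u{a}descu \cite{Ba}, and Kwon and Oba found a symplectic counterpart of this rigidity. Write $\omega_{a,b}$ and $\widetilde{\omega}_{a,b}$ for the standard K\"ahler forms on the two $S^2$-bundles over $S^2$ which give area $b$ to a fiber and area $a$ to a section of square $0$ and $1$, respectively (see Section \ref{sec: surfaces}).

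\begin{theorem}\label{thm: main}
Let $a$ be an integer.
\begin{enumerate}
\item\label{item: yes} Each of $(S^2\times S^2,\omega_{a,1})$, $a\geq 1$, and $(S^2\ttimes S^2,\widetilde{\omega}_{a,1})$, $a\geq 2$, is a symplectic hyperplane section of degree $1$ of some closed integral symplectic $6$-manifold.
\item\label{item: no} None of $(S^2\times S^2,\omega_{a,2})$, $a\geq 5$, and $(S^2\ttimes S^2,\widetilde{\omega}_{a,2})$, $a\geq 6$, is a symplectic hyperplane section of degree $1$ of any closed integral symplectic $6$-manifold.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{KO23}, where $a$ is odd in (\ref{item: no}).

The examples in (\ref{item: yes}) are a quadric and rational normal scrolls, as in \cite{KO23} and Biran--Cieliebak \cite{BC}. We choose the hyperplane so that Moser's argument identifies the section, and the classification of symplectic ruled surfaces is not needed.

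For (\ref{item: no}), fix two disjoint sections $Q_0,Q_\infty$ of the ruled surface $\Sigma\subset M$, and consider parametrized holomorphic spheres $u$ in $M$ in the fiber class with $u(0)\in Q_0$ and $u(\infty)\in Q_\infty$. The map $u\mapsto u(1)$ is proper and of degree $\pm1$ onto $M\setminus(Q_0\cup Q_\infty)$. It is also homotopic in $M$ to $u\mapsto u(0)$, which takes values in a $2$-sphere. Hence $b_2(M)\leq 1$. But $[\omega]$ and $c_1(M)$ are linearly independent.

The two constraints, the use of positivity of intersections to find the degree, and the index count that excludes bubbling come from \cite{KO23}, which builds on Hind \cite{Hi}. The simplification lies in what is done with them. Kwon and Oba construct a map from $\pi_1(M\setminus\Sigma)$ to the fundamental group of a lens space, prove that it is well defined, multiplicative, injective and surjective, and compare the outcome with a second lens space. All of this is replaced by the homotopy above. We also need no holomorphic model for a neighborhood of $\Sigma$, no quotient of the moduli space, and no separate argument for the non-trivial bundle.

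Bounding homology by an evaluation map of degree one goes back to Eliashberg, Floer and McDuff \cite{Mc}; see \cite{BGZ, GN, KO24} for later versions. The closest precedent for our bound on $b_2$ is due to Pieloch \cite{Pi}. He shows that if an indecomposable class $A$ has a non-zero Gromov--Witten invariant with a point and a submanifold $Z$ among its constraints, then $A$ and the classes of $Z$ span $H_2(M;\mathbb{Q})$. An algebraic analogue is \cite[Lemma 4.1]{ACO}. With $Z=Q_0$ this would leave two generators and no contradiction; pinning the spheres to a second, disjoint section is what removes the fiber class. Zhou \cite{Zh} obtains much stronger conclusions from two-point invariants in a class of area one. None of these results is used in the proof of Theorem \ref{thm: main}.

The fillability theorem \cite[Theorem 1.2]{KO23} follows as well. Denote by $\xi_{a,b}$ and $\widetilde{\xi}_{a,b}$ the contact structures on the Boothby--Wang bundles associated with $\omega_{a,b}$ and $\widetilde{\omega}_{a,b}$.

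\begin{theorem}\label{thm: fill}
Let $a$ be an integer.
\begin{enumerate}
\item\label{item: crit} $\xi_{1,1}$ has a Stein filling, but no subcritical one.
\item\label{item: subcrit} $\xi_{a,1}$ and $\widetilde{\xi}_{a,1}$ have subcritical Stein fillings for $a\geq 2$.
\item\label{item: nofill} $\xi_{a,2}$ with $a\geq 5$ and $\widetilde{\xi}_{a,2}$ with $a\geq 6$ have no Stein filling.
\end{enumerate}
\end{theorem}

Section \ref{sec: surfaces} fixes notation, and the two parts of Theorem \ref{thm: main} are proved in Sections \ref{sec: yes} and \ref{sec: no}. Remark \ref{rem: b} extends the second part to fibers of larger area. Theorem \ref{thm: fill} is deduced in Section \ref{sec: fill}.

\begin{convention}
Hyperplane sections have degree $1$, ambient manifolds are connected, and $\omega_{\FS}$ gives area $1$ to a line. A \textit{$J$-sphere} is a non-constant $J$-holomorphic map from $\CP^1=\C\cup\{\infty\}$.
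\end{convention}

\section{The embedding problem}

\subsection{The surfaces}\label{sec: surfaces}

Let $\Sigma_0=\CP^1\times\CP^1$, with projections $p$ and $q$. Let $q\colon\Sigma_1\to\CP^2$ be the blow-up of a point, and $p\colon \Sigma_1\to\CP^1$ the ruling by the lines through that point. For $\eps\in\{0,1\}$ and integers $b>0$, $a>\eps b$, the form
\begin{equation}\label{eqn: form}
\omega^{\eps}_{a,b}=(a-\eps b)\,p^*\omega_{\FS}+b\,q^*\omega_{\FS}
\end{equation}
is K\"ahler, because $(p,q)$ is a holomorphic embedding. We set $\omega_{a,b}=\omega^0_{a,b}$ and $\widetilde{\omega}_{a,b}=\omega^1_{a,b}$.\footnote{The displayed definition of $\widetilde{\omega}_{a,b}$ in the preprint of \cite{KO23} has $a$ as its second coefficient. This is a misprint: the periods stated and used there are those in (\ref{eqn: periods}).}

The group $H_2(\Sigma_\eps;\Z)$ is generated by the class $F$ of a fiber of $p$ and the class $S$ of a section with $S^2=\eps$. By (\ref{eqn: form}) and adjunction,
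\begin{equation}\label{eqn: periods}
\omega^\eps_{a,b}(S)=a,\qquad \omega^\eps_{a,b}(F)=b,\qquad c_1(\Sigma_\eps)(S)=2+\eps,\qquad c_1(\Sigma_\eps)(F)=2.
\end{equation}
Fix two disjoint holomorphic sections $Q_0$ and $Q_\infty$ of $p$. For $\eps=0$ take two fibers of $q$, and for $\eps=1$ take the exceptional curve and a line missing it.

\subsection{Embeddings}\label{sec: yes}

\begin{proof}[Proof of Theorem \ref{thm: main} (\ref{item: yes})]
A transverse hyperplane section of a projective manifold $M\subset\CP^N$ is dual to $[\omega_{\FS}]$ and has affine complement, so it is a symplectic hyperplane section. Moreover, cohomologous K\"ahler forms on a closed complex manifold are joined by a segment of such forms, so they are symplectomorphic by Moser's theorem. It is therefore enough to find a transverse hyperplane section biholomorphic to $\Sigma_\eps$ on which $S$ has degree $a$ and $F$ has degree $1$.

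For $(\eps,a)=(0,1)$, cut the quadric $\{x_0x_3-x_1x_2=x_4^2\}\subset\CP^4$ with $\{x_4=0\}$. The result is the Segre surface.

For $a\geq2$, consider the following bundles over $\CP^1$ and section of $V$:
$$
V=\O(1)\oplus\O(a-1)\oplus\O(a-\eps),\qquad V'=\O(a)\oplus\O(a-\eps),\qquad s=(z_0,z_1^{a-1},0).
$$
The map $(f,g,h)\mapsto(z_1^{a-1}f-z_0g,\,h)$ identifies $V/\langle s\rangle$ with $V'$. Let $M=\P(V)$ be the bundle of lines in $V^*$, and $L$ the dual of the tautological line bundle. Sections of $V$ are sections of $L$. As all summands of $V$ have positive degree, their monomial sections embed $M$ in projective space as a rational normal scroll \cite[Section 1]{EH}.

Since $s$ is a nowhere zero section of $V$, the hyperplane that it defines cuts each fiber of $M$ transversely in a line. The hyperplane section is $\P(V')\cong\Sigma_\eps$, and $F$ has degree $1$. The subbundle $\O(-a)\subset V'^*$ defines a section of $\P(V')$ with normal bundle $\mathrm{Hom}(\O(-a),\O(\eps-a))=\O(\eps)$. Its class is thus $S$, and $L$ has degree $a$ on it.
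\end{proof}

\subsection{Non-embeddability}\label{sec: no}

Suppose throughout this subsection that $(\Sigma,\omega|_\Sigma)=(\Sigma_\eps,\omega^\eps_{a,2})$ is a symplectic hyperplane section of a closed integral symplectic $6$-manifold $(M,\omega)$, and that $a\geq 5+\eps$. We keep the letters $S$ and $F$ for the images of these classes in $M$.

The normal bundle $N$ of $\Sigma$ has $c_1(N)=[\omega|_\Sigma]$, so $c_1(M)|_\Sigma=c_1(\Sigma)+[\omega|_\Sigma]$. Put $\kappa=2[\omega]-c_1(M)$. Then (\ref{eqn: periods}) gives
\begin{equation}\label{eqn: kappa}
F\cdot\Sigma=\omega(F)=2,\qquad c_1(M)(F)=4,\qquad \kappa(F)=0,\qquad \kappa(S)=a-2-\eps\geq3.
\end{equation}

\subsubsection{The almost complex structure}

For a $J$-sphere $u$ in $M$, the linearized Cauchy--Riemann operator $D_u$ has index $6+2c_1(M)([u])$, and $u$ is \textit{regular} if $D_u$ is onto. Regular spheres form a canonically oriented manifold with tangent spaces $\ker D_u$ \cite[Theorem 3.1.6]{MS}. A class is \textit{$J$-indecomposable} if it is not a sum of two or more classes of $J$-spheres. Every $J$-sphere in such a class is simple. We use three further standard facts.

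\begin{itemize}
\item[(T)] \textit{Transversality.} Let $J_0$ be an $\omega$-compatible almost complex structure, $U\subset M$ an open set, $z_1,\dots,z_k\in\CP^1$ distinct points, and $Z\subset M^k$ a submanifold. For generic compatible $J$ equal to $J_0$ outside $U$, all simple $J$-spheres meeting $U$ are regular, and on the space of these spheres the map $u\mapsto(u(z_1),\dots,u(z_k))$ is transverse to $Z$. See \cite[Theorems 3.1.6 and 3.4.1, Remark 3.2.3]{MS} and \cite[Chapter 4]{We}.

\item[(C)] \textit{Compactness.} Any sequence of $J$-spheres in a $J$-indecomposable class has a subsequence which converges in $C^\infty$ after M\"obius reparametrizations \cite[Theorem 5.3.1]{MS}.

\item[(P)] \textit{Positivity.} If $T\Sigma$ is $J$-invariant and a $J$-sphere $u$ is not contained in $\Sigma$, then $u^{-1}(\Sigma)$ has at most $[u]\cdot\Sigma$ points \cite[Proposition 7.1]{CM}. Likewise, by the similarity principle \cite[Section 2.3]{MS}, a non-zero solution of a real-linear Cauchy--Riemann equation in a line bundle of degree $d$ over $\CP^1$ has at most $d$ zeros.
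\end{itemize}

Extend the complex structure of $\Sigma_\eps$ to a compatible $J_0$ on $M$. Fix $J$ as in (T) for $U=M\setminus\Sigma$, the points $0,\infty$, and $Z=Q_0\times Q_\infty$. By (\ref{eqn: form}), a $J$-sphere $u$ in $\Sigma$ has area at least $(a-2\eps)\deg(p\circ u)$, and $a-2\eps>2$. Consequently:
\begin{equation}\label{eqn: fibers}
\text{a $J$-sphere in $\Sigma$ of area at most $2$ is a biholomorphism onto a fiber of $p$.}
\end{equation}

\subsubsection{The second Betti number}

The proof rests on the next lemma.

\begin{lemma}\label{lem: key}
If $F$ is $J$-indecomposable, then $b_2(M)\leq1$.
\end{lemma}

\begin{proof}
Set $Y=M\setminus(Q_0\cup Q_\infty)$, a connected manifold, and
$$
\M=\{\,u \text{ a $J$-sphere in } M \mid [u]=F,\ u(0)\in Q_0,\ u(\infty)\in Q_\infty\,\},\qquad \ev(u)=u(1).
$$
If $u\in\M$ and $u(1)\in\Sigma$, then $u^{-1}(\Sigma)$ contains three points while $F\cdot\Sigma=2$. By (P) and (\ref{eqn: fibers}), $u$ parametrizes a fiber. A parametrization of a fiber is determined by its values at $0,1,\infty$, which can be any three distinct points of the fiber. Therefore $\ev$ maps $\M$ into $Y$, and each point of $\Sigma\cap Y$ has exactly one preimage.

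\smallskip
\textbf{Step 1.} \textit{The space $\M$ is an oriented $6$-manifold, and the points of $\Sigma\cap Y$ are regular values of $\ev$.}

Near a sphere not contained in $\Sigma$, (T) shows that $\M$ is cut out transversely, with dimension $14-4-4=6$. Let $u\in\M$ lie in $\Sigma$, so that it parametrizes a fiber. We claim that the linear map
\begin{equation}\label{eqn: linear}
\ker D_u\longrightarrow \frac{T_{u(0)}M}{T_{u(0)}Q_0}\oplus\frac{T_{u(\infty)}M}{T_{u(\infty)}Q_\infty}\oplus T_{u(1)}M,\qquad \zeta\longmapsto(\zeta(0),\zeta(\infty),\zeta(1)),
\end{equation}
is injective. Let $\zeta$ be in its kernel. As $\Sigma$ is a complex submanifold, $D_u$ restricts to the Dolbeault operator of $u^*T\Sigma$ and induces a real-linear Cauchy--Riemann operator on the quotient $u^*N$, which has degree $2$. The image of $\zeta$ in $u^*N$ has three zeros, so it vanishes by (P). Thus $\zeta$ is a holomorphic section of $u^*T\Sigma$. Now $dp(\zeta)$ is a holomorphic function on $\CP^1$ with a zero at $1$, so $\zeta$ is a holomorphic vector field on the fiber. It vanishes at $1$, and also at $0$ and $\infty$ because $Q_0$ and $Q_\infty$ are transverse to the fiber. Hence $\zeta=0$.

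The target of (\ref{eqn: linear}) has dimension $14$, which is the index of $D_u$. So $D_u$ is onto and (\ref{eqn: linear}) is an isomorphism. This says that $\M$ is cut out transversely at $u$ and that $d_u\ev$ is invertible. Finally, $\M$ is oriented because $Q_0\times Q_\infty$ is cooriented.

\smallskip
\textbf{Step 2.} \textit{The map $\ev\colon\M\to Y$ is proper and has degree $\pm1$.}

Suppose that $u_n\in\M$ and $u_n(1)\to y\in Y$. By (C), along a subsequence $u_n=v_n\circ g_n$ with $g_n\in PSL_2(\C)$ and $v_n\to v$. We may also assume that $g_n(0),g_n(1),g_n(\infty)$ converge to points $w_0,w_1,w_\infty$. These are distinct, since $v$ maps them into the disjoint sets $Q_0$, $Y$, $Q_\infty$. So $g_n$ converges in $PSL_2(\C)$, and $u_n$ converges in $\M$. Thus $\ev$ is proper. It has a regular value with one preimage, so its degree is $\pm1$.

\smallskip
\textbf{Step 3.} \textit{The restriction $H^2(M;\R)\to H^2(Q_0;\R)\cong\R$ is injective.}

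Let $\alpha$ be a closed $2$-form on $M$ which is exact on $Q_0$. The maps $\M\to M$, $u\mapsto u(t)$, for $t\in[0,1]$, form a homotopy from a map into $Q_0$ to $\ev$. Hence $\ev^*\alpha$ is exact. For every compactly supported closed $4$-form $\beta$ on $Y$, Step 2 and Stokes' theorem give
$$
\int_Y\alpha\wedge\beta=\pm\int_{\M}\ev^*\alpha\wedge\ev^*\beta=0.
$$
By Poincar\'e duality, $\alpha$ is exact on $Y$. Since $Q_0\cup Q_\infty$ has codimension $4$, every $2$-cycle of $M$ can be moved into $Y$. So $[\alpha]=0$.
\end{proof}

It remains to verify the hypothesis of the lemma. This is the only place where the Stein condition is used.

\begin{lemma}\label{lem: indec}
The class $F$ is $J$-indecomposable.
\end{lemma}

\begin{proof}
A Stein threefold has the homotopy type of a $3$-complex \cite{AF}. By duality, $H_2(M,\Sigma;\Z)\cong H^4(M\setminus\Sigma;\Z)=0$, so $S$ and $F$ generate $H_2(M;\Z)$.

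Areas of $J$-spheres are positive integers. A decomposition of $F$ therefore has the form $F=C_1+C_2$, where both $C_i$ are classes of $J$-spheres of area $1$. Write $C_1=kS+\ell F$. From $ak+2\ell=1$ we get $k\neq0$. By (\ref{eqn: kappa}), $\kappa(C_1)=-\kappa(C_2)=k\,\kappa(S)$, so $\kappa(C_i)\geq3$ for one $i$. For this $i$ we have $c_1(M)(C_i)\leq-1$.

A $J$-sphere $u$ in the class $C_i$ has area $1$, so it is simple and, by (\ref{eqn: fibers}), not contained in $\Sigma$. It is regular by (T), whence $\dim\ker D_u=6+2c_1(M)(C_i)\leq4$. But the infinitesimal reparametrizations of $u$ span a $6$-dimensional subspace of $\ker D_u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (\ref{item: no})]
Lemmas \ref{lem: key} and \ref{lem: indec} give $b_2(M)\leq1$. By (\ref{eqn: kappa}), however, $\kappa$ is non-zero and vanishes on $F$, whereas $[\omega]$ does not vanish on $F$. These two classes are linearly independent in $H^2(M;\R)$, so $M$ cannot exist.
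\end{proof}

\begin{remark}\label{rem: b}
The same argument excludes $(\Sigma_\eps,\omega^\eps_{a,b})$ whenever
$$
b\geq2\qquad\text{and}\qquad 2a-(2+\eps)b>(b+2)(b-1).
$$
For $b=2$ this is the condition $a\geq5+\eps$. Three changes are needed.

First, the inequality implies $a-\eps b>b$, so (\ref{eqn: fibers}) holds with $b$ in place of $2$.

Second, add the constraints $u(j)\in\Sigma$, for $j=2,\dots,b-1$, to (T) and to the definition of $\M$, and add the summands $N_{u(j)}$ to (\ref{eqn: linear}). The index of $D_u$ and the dimension of the target both become $2b+10$, and $\M$ still has dimension $6$. In both uses of (P) there are now $b+1$ points, against an intersection number or degree equal to $b$. The new constraints are closed, so Steps 2 and 3 are unchanged.

Third, use $\kappa=(b+2)[\omega]-b\,c_1(M)$, for which $\kappa(F)=0$ and $\kappa(S)=2a-(2+\eps)b$. If $F$ decomposes, it is a sum of classes $C_i$ of simple spheres of area at most $b-1$. None of these spheres lies in $\Sigma$, and no $C_i$ is an integer multiple of $F$. The numbers $\kappa(C_i)$ are thus non-zero multiples of $\kappa(S)$ with sum $0$. One of them exceeds $(b+2)\,\omega(C_i)$, which again gives $c_1(M)(C_i)<0$.
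\end{remark}

\section{Fillings of the Boothby--Wang bundles}\label{sec: fill}

The \textit{Boothby--Wang bundle} of an integral symplectic manifold $(\Sigma,\omega_\Sigma)$ is the principal $\R/\Z$-bundle $P\to\Sigma$ with a connection form $A$ such that $dA$ is the pull-back of $\omega_\Sigma$. Its contact structure is $\ker A$. The deductions below follow \cite{KO23}, except that we check subcriticality, due to Biran and Cieliebak \cite[Section 2.4]{BC}, directly.

\subsection{Existence of Stein fillings}

Let $\Sigma=\{s=0\}$ be a transverse hyperplane section of a projective manifold $M$, and let $\|s\|$ be the Fubini--Study norm of $s$. The function $\phi=-\log\|s\|^2$ is exhausting and strictly plurisubharmonic on $M\setminus\Sigma$. As $c\to\infty$, the level $\{\phi=c\}$, with its suitably normalized contact form, converges to the unit normal bundle of $\Sigma$ with a connection form. By Gray stability, $\{\phi\leq c\}$ is a Stein filling of the Boothby--Wang bundle of $(\Sigma,\omega_{\FS}|_\Sigma)$ for large $c$. We apply this to the examples of Section \ref{sec: yes}.

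\begin{proof}[Proof of Theorem \ref{thm: fill} (\ref{item: crit}) and (\ref{item: subcrit})]
For the quadric, $M\setminus\Sigma=SL_2(\C)\simeq S^3$, so the filling has $H_3\neq0$. If a contact manifold has a subcritical Stein filling, then all its Stein fillings have the same homology \cite[Theorem 1.2]{BGZ}. A subcritical filling in dimension $6$ has $H_3=0$, and (\ref{item: crit}) follows.

For the scroll, $M\setminus\Sigma=\{\lambda\in V^*\mid\lambda(s)=1\}$. Write $\lambda=(\lambda',\lambda'')$, where $\lambda''$ is the component dual to the last summand of $V$. The equation $\lambda(s)=1$ does not involve $\lambda''$, and $\phi=\log(|\lambda'|^2+|\lambda''|^2)$ for the metric defined by the monomial sections. All critical points therefore lie on the complex surface $\{\lambda''=0\}$. At such a point the Hessian is block diagonal. It is positive definite on the $\lambda''$-plane and, by strict plurisubharmonicity, on a real $2$-plane tangent to the surface. A $C^2$-small Morse perturbation of $\phi$ on $\{\phi\leq c\}$ thus has only critical points of index at most $2$. This proves (\ref{item: subcrit}).
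\end{proof}

\subsection{Non-existence of Stein fillings}

\begin{proof}[Proof of Theorem \ref{thm: fill} (\ref{item: nofill})]
Let $(W,d\lambda)$ be a Stein filling of the Boothby--Wang bundle of $(\Sigma,\omega_\Sigma)=(\Sigma_\eps,\omega^\eps_{a,2})$, where $a\geq5+\eps$. After attaching a piece of the symplectization and rescaling $\lambda$, we may assume that $\lambda|_{\partial W}=A$. Collapsing the circle fibers of $\partial W$ is a symplectic cut \cite{Le}. It produces a closed symplectic manifold $(M,\omega)$ containing $(\Sigma,\omega_\Sigma)$, with complement $(\mathrm{Int}\,W,d\lambda)$.

The integral of $\lambda$ over a small positive meridian of $\Sigma$ tends to $-1$ as the meridian shrinks. By Stokes' theorem, $\int_C\omega=C\cdot\Sigma$ for each closed oriented surface $C$ transverse to $\Sigma$. So the Poincar\'e dual of $\Sigma$ is an integral lift of $[\omega]$, and $\Sigma$ is a symplectic hyperplane section. This is ruled out by Theorem \ref{thm: main} (\ref{item: no}).
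\end{proof}

\end{document}
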